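\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\hol}{\mathfrak{hol}}

\begin{document}

\title[Normal holonomy in complex hyperbolic space]
{A short proof of the transitivity of normal holonomy in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castañeda-Montoya and Olmos proved that the restricted normal holonomy group of a full Kähler submanifold of $\mathbb{C}H^n$ with zero index of relative nullity is the whole unitary group. We give a short and self-contained proof. A proper complex holonomy orbit would define a positive function on the submanifold, constant along an autoparallel complex distribution, and a Bochner type inequality rules this out. No holonomy tubes, isoparametric submanifolds or indefinite metrics are needed, nor is the normal holonomy theorem.
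\end{abstract}

\maketitle

\section{Introduction}

By Olmos' normal holonomy theorem \cite{O1}, the restricted normal holonomy group of a submanifold of a real space form acts, on the complement of its fixed set, as an $s$-representation (see \cite{BCO} for an account of the subject). Kähler submanifolds of complex space forms were treated by Alekseevsky and Di Scala \cite{AD}. They showed that a full submanifold without relative nullity has irreducible normal holonomy, which then acts as a Hermitian $s$-representation. In $\mathbb CP^n$ this action need not be transitive on the unit sphere. The complete submanifolds for which it is not were determined by Console, Di Scala and Olmos \cite{CDO}, and the non-complete ones by Di Scala and Vittone \cite{DV}. For $\mathbb CH^n$, Castañeda-Montoya and Olmos \cite{CO} showed that there are no such examples without relative nullity.

\begin{theorem}[\cite{CO}]\label{thm:main}
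Let $M^n$ be a connected, full Kähler submanifold of $\mathbb CH^{n+k}$, $n,k\geq 1$, whose index of relative nullity is zero at some point. Then the restricted normal holonomy group of $M$ is $U_k$. In particular, it is transitive on the unit sphere of the normal space.
\end{theorem}

The proof in \cite{CO}, the only one known to us, starts from the theorem of \cite{AD} and lifts $M$ to a pseudo-Euclidean space. There it adapts the methods of \cite{CDO} to possibly degenerate holonomy tubes, by means of weakly polar actions, isoparametric submanifolds of Lorentz space and Coxeter groups.

The purpose of this article is to prove Theorem \ref{thm:main} directly from the fundamental equations of $M$. Suppose that the complex span of the tangent space to some holonomy orbit, together with the position vector, has a non-zero orthogonal complement $V$. Let $f$ be the squared norm of the $V$-component of the second fundamental form. By the Ricci equation, $f$ does not change when $V$ moves along the orbit, so it is a function on $M$. By the Codazzi equation, $f$ is constant along an autoparallel complex distribution. But the Gauss equation forces its Hessian to have negative trace on some complex line of this distribution. This contradiction is the core of the proof. Apart from it we use only textbook facts, and no result of \cite{AD}, \cite{CDO} or \cite{CO} is assumed.

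Several ingredients are borrowed. The vanishing of products of shape operators in Lemma \ref{lem:pair}\,(i), and the splitting in Lemma \ref{lem:D}, are familiar from the study of complex submanifolds in \cite{D,AD,CDO}. Showing that an invariant is constant first along holonomy orbits, and then on the manifold, is in the spirit of the proofs of Berger's theorem by Simons \cite{S} and Olmos \cite{O2}. Lemma \ref{lem:bochner} is a directional form of the classical Simons type computation for Kähler submanifolds \cite{Og}. The two arguments that lead from transitivity to $U_k$ are known, and are credited where they appear. What we believe to be new is the function $f$ and its use in Proposition \ref{prop:main}.

The paper is organized as follows. Section~2 fixes the notation and proves the Bochner type inequality. Section~3 studies the normal spaces to the holonomy orbits and contains the main step. In Section~4 we identify the group and prove Theorem \ref{thm:main}.

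\section{Preliminaries and basic facts}

\subsection{The fundamental equations}

We normalize the holomorphic curvature of $\mathbb CH^{n+k}$ to be $-4$. With the convention $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, its curvature tensor is
\begin{equation}\label{eq:amb}
\bar R_{X,Y}Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X+\langle JX,Z\rangle JY-\langle JY,Z\rangle JX-2\langle X,JY\rangle JZ .
\end{equation}
Inner products, traces and orthonormal bases are real, unless otherwise stated. Let $M$ be a connected Kähler submanifold, with normal bundle $\nu M$, second fundamental form $\alpha$ and shape operator $A$. The Gauss and Ricci equations are
\begin{align}
\langle R_{X,Y}Z,W\rangle&=\langle \bar R_{X,Y}Z,W\rangle+\langle\alpha(X,W),\alpha(Y,Z)\rangle-\langle\alpha(X,Z),\alpha(Y,W)\rangle,\label{eq:gauss}\\
\langle R^\perp_{X,Y}\xi,\eta\rangle&=-2\langle X,JY\rangle\langle J\xi,\eta\rangle+\langle[A_\xi,A_\eta]X,Y\rangle,\label{eq:ricci}
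\end{align}
and the Codazzi equation says that $(\nabla_X\alpha)(Y,Z)$ is symmetric in $X,Y,Z$. Since $\alpha$ is complex bilinear and $J$ is parallel, $\nabla\alpha$ is complex trilinear. Therefore
\begin{equation}\label{eq:J}
A_{J\xi}=JA_\xi=-A_\xi J,\qquad (\nabla_{JX}A)_\xi=-J(\nabla_XA)_\xi .
\end{equation}
In particular, $\ker A_\xi$ and $\im A_\xi=(\ker A_\xi)^\perp$ are complex subspaces. The \emph{index of relative nullity} at $q$ is the dimension of $\bigcap_{\xi\in\nu_qM}\ker A_\xi$. We only use fullness in the following form: $M$ lies in no proper totally geodesic complex submanifold.

We write $\Phi(q)$ for the restricted normal holonomy group at $q$, and $\hol(q)$ for its Lie algebra. This group is a connected Lie subgroup of $U(\nu_qM)\simeq U_k$, and $R^\perp_{X,Y}\in\hol(q)$ for all $X,Y\in T_qM$. Normal parallel transport conjugates the groups at different points.

\subsection{A Bochner type inequality}

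\begin{lemma}\label{lem:bochner}
Let $Y\in T_qM$ be a unit vector and let $\xi\in\nu_qM$ satisfy $A_\xi Y=0$. Then
\[
\tr\big(A_\xi\,(\nabla^2_{Y,Y}A+\nabla^2_{JY,JY}A)_\xi\big)\leq-2\tr A_\xi^2 .
\]
\end{lemma}

\begin{proof}
Since $\nabla\alpha$ is complex trilinear, $\nabla^2_{X,JZ}\alpha=J\nabla^2_{X,Z}\alpha$. Hence
\[
\nabla^2_{Y,Y}\alpha+\nabla^2_{JY,JY}\alpha=-J\big(\nabla^2_{Y,JY}\alpha-\nabla^2_{JY,Y}\alpha\big).
\]
Consider the symmetric operators $P=-JR_{Y,JY}$ and $P^\perp=-JR^\perp_{Y,JY}$. By the commutation formula for second covariant derivatives, the right-hand side takes at $(X,Z)$ the value
\[
P^\perp\alpha(X,Z)-\alpha(PX,Z)-\alpha(X,PZ).
\]
As $A_\xi Y=A_\xi JY=0$, equation \eqref{eq:ricci} gives $P^\perp\xi=2\xi$. Thus
\[
(\nabla^2_{Y,Y}A+\nabla^2_{JY,JY}A)_\xi=2A_\xi-A_\xi P-PA_\xi .
\]
Any $X\in\im A_\xi$ is perpendicular to $Y$ and $JY$, so \eqref{eq:amb} and \eqref{eq:gauss} give
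\[
\langle PX,X\rangle=\langle R_{Y,JY}X,JX\rangle=2\|X\|^2+2\|\alpha(X,Y)\|^2 .
\]
If $\{e_i\}$ is an orthonormal basis of $T_qM$, the trace in the statement is therefore
\begin{equation}\label{eq:exact}
2\tr A_\xi^2-2\sum_i\langle PA_\xi e_i,A_\xi e_i\rangle=-2\tr A_\xi^2-4\sum_i\|\alpha(A_\xi e_i,Y)\|^2 ,
\end{equation}
and the lemma follows.
\end{proof}

\section{The normal spaces to the holonomy orbits}\label{sec:orbits}

\noindent\underline{\it General assumption}: from here until the proof of Theorem \ref{thm:main}, $M$ is full and simply connected, and its index of relative nullity is zero at every point.

\medskip

For $\eta\in\nu_qM$, let $W_\eta$ be the complex span of $\eta$ and $\hol(q)\eta$, and let
\[
V_\eta=W_\eta^\perp\subset\nu_qM .
\]
This is a complex subspace, and $\tau V_\eta=V_{\tau\eta}$ for every normal parallel transport $\tau$. Our aim is to show that $V_\eta=\{0\}$ whenever $\eta\neq0$.

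\begin{lemma}\label{lem:pair}
Let $\eta\in\nu_qM$ and $\xi\in V_\eta$. Then
\begin{enumerate}[(i)]
\item $A_\xi A_\eta=A_\eta A_\xi=0$;
\item $(\nabla_YA)_\xi=0$ for all $Y\in\im A_\eta$;
\item $\tr(A_\zeta A_\xi)=0$ for all $\zeta\in W_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $\xi$ is perpendicular to $J\eta$ and to every $R^\perp_{X,Y}\eta$. So $[A_\eta,A_\xi]=0$, by \eqref{eq:ricci}. The same holds for $J\xi\in V_\eta$, and $[A_\eta,A_{J\xi}]=-J(A_\eta A_\xi+A_\xi A_\eta)$. Hence both products vanish.

(ii) Transport $\xi$ and $\eta$ in parallel along a curve with initial velocity $X$. Part (i) holds along the curve, and differentiating it gives
\[
(\nabla_XA)_\xi A_\eta+A_\xi(\nabla_XA)_\eta=0 .
\]
Replacing $X$ by $JX$ and using \eqref{eq:J}, we see that the difference of these two terms is also zero. So $(\nabla_XA)_\xi A_\eta=0$. If $Y\in\im A_\eta$, the Codazzi equation now gives $(\nabla_YA)_\xi X=(\nabla_XA)_\xi Y=0$ for all $X$.

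(iii) Let $B\in\hol(q)$. By (i), $A_{e^{tB}\eta}A_{e^{tB}\xi}=0$ for all $t$, and so $A_{B\eta}A_\xi=-A_\eta A_{B\xi}$. The vectors $\zeta$ such that $\im(A_\zeta A_\xi)\subset\im A_\eta$ form a complex subspace. It contains $\eta$ and every $B\eta$, and hence it contains $W_\eta$. On the other hand, $A_\zeta A_\xi$ vanishes on $\im A_\eta$, by (i). Thus, for $\zeta\in W_\eta$, the operator $A_\zeta A_\xi$ has square zero and so it is traceless.
\end{proof}

Fullness and the hypothesis on the nullity enter this section only through the next lemma.

\begin{lemma}\label{lem:D}
Let $E\neq0$ be a parallel complex subbundle of $\nu M$. Then
\[
\mathcal D^E_q:=\sum_{\zeta\in E_q}\im A_\zeta
\]
defines an autoparallel distribution $\mathcal D^E$ on $M$ of constant, positive dimension.
\end{lemma}

\begin{proof}
If $\zeta\in E_q$, then $W_\zeta\subset E_q$ and so $E_q^\perp\subset V_\zeta$. By Lemma \ref{lem:pair}\,(i), $\mathcal D^E$ is perpendicular to $\mathcal D^{E^\perp}$. A vector perpendicular to both lies in the kernel of every shape operator, and so it is zero. Hence
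\[
TM=\mathcal D^E\oplus\mathcal D^{E^\perp}.
\]
The dimensions of the two summands are lower semicontinuous and have constant sum. So they are constant, and the summands are smooth.

Let $\alpha'$ be the $E^\perp$-component of $\alpha$, which also satisfies the Codazzi equation. By the above splitting, $\mathcal D^E=\{Y:\alpha'(Y,\cdot\,)=0\}$. If the fields $Y,Z$ lie in $\mathcal D^E$ and $X$ is arbitrary, then
\[
-\alpha'(\nabla_YZ,X)=(\nabla_Y\alpha')(Z,X)=(\nabla_X\alpha')(Y,Z)=0 .
\]
Thus $\mathcal D^E$ is autoparallel.

Finally, if $\mathcal D^E=0$, the usual reduction of codimension applies. Namely, $\alpha$ takes values in $E^\perp$, and so $TM\oplus E^\perp$ is parallel along $M$ for the ambient connection. Let $\Sigma$ be the complete totally geodesic complex submanifold with $T_q\Sigma=T_qM\oplus E_q^\perp$. Any curve of $M$ starting at $q$ has its ambient development in $T_q\Sigma$, and therefore lies in $\Sigma$. This contradicts fullness.
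\end{proof}

\begin{prop}\label{prop:main}
If $\eta\in\nu_qM$ is non-zero, then $W_\eta=\nu_qM$.
\end{prop}

\begin{proof}
Suppose that $\eta_0\neq0$ and $V_{\eta_0}\neq\{0\}$. For $q\in M$, let $\mathcal O_q\subset\nu_qM$ be the set of all parallel translates of $\eta_0$ to $q$. Since $M$ is simply connected, $\mathcal O_q$ is an orbit of the connected group $\Phi(q)$. For $\eta\in\mathcal O_q$, put
\[
F(\eta)=\sum_a\tr A_{\xi_a}^2,
\]
where $\{\xi_a\}$ is any orthonormal basis of $V_\eta$.

\smallskip
\emph{Step 1: $F$ is a positive constant on each $\mathcal O_q$.}
Let $B\in\hol(q)$ and write $B\xi_a=\sum_bb_{ab}\xi_b+\zeta_a$, with $\zeta_a\in W_\eta$. Since $\{e^{tB}\xi_a\}$ is an orthonormal basis of $V_{e^{tB}\eta}$,
\[
\frac{d}{dt}\Big|_{0}F(e^{tB}\eta)=2\sum_{a,b}b_{ab}\tr(A_{\xi_b}A_{\xi_a})+2\sum_a\tr(A_{\zeta_a}A_{\xi_a}).
\]
The first sum vanishes because $(b_{ab})$ is skew-symmetric, and the second one by Lemma \ref{lem:pair}\,(iii). So $F$ has a constant value $f(q)$ on $\mathcal O_q$. The spaces $V_\eta$, $\eta\in\mathcal O_q$, span the fiber at $q$ of a non-zero parallel complex subbundle. By Lemma \ref{lem:D}, some of them contains a vector with non-zero shape operator. Hence $f(q)>0$.

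\smallskip
\emph{Step 2: the derivatives of $f$.}
Fix any $\eta\in\mathcal O_q$, and transport $\eta$ and the $\xi_a$ in parallel along the geodesics issuing from $q$. By Step 1, $f=\sum_a\tr A_{\xi_a}^2$ near $q$, and so $f$ is smooth. We differentiate once and twice along the geodesic with initial velocity $Y\in\im A_\eta$. Since $(\nabla_YA)_{\xi_a}=0$ by Lemma \ref{lem:pair}\,(ii), we obtain
\begin{equation}\label{eq:der}
df(Y)=0,\qquad \Hess f(Y,Y)=2\sum_a\tr\big(A_{\xi_a}(\nabla^2_{Y,Y}A)_{\xi_a}\big).
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
Let $E$ be the parallel subbundle whose fiber at $q$ is the complex span of $\mathcal O_q$. Then $\mathcal D^E_q=\sum_{\eta\in\mathcal O_q}\im A_\eta$. The first equality of \eqref{eq:der} holds for all $q$ and all $\eta\in\mathcal O_q$, so $df$ vanishes on $\mathcal D^E$. Since this distribution is autoparallel, every field $Y$ lying in it satisfies
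\[
\Hess f(Y,Y)=Y(Yf)-df(\nabla_YY)=0 .
\]
As $\mathcal D^E_q\neq\{0\}$, there are $\eta\in\mathcal O_q$ and a unit vector $Y\in\im A_\eta$. Then $JY\in\im A_\eta$ as well, and $A_{\xi_a}Y=0$ for all $a$, by Lemma \ref{lem:pair}\,(i). From \eqref{eq:der} and Lemma \ref{lem:bochner} we get
\[
0=\Hess f(Y,Y)+\Hess f(JY,JY)\leq-4f(q)<0,
\]
which is absurd.
\end{proof}

\begin{rem}
The sign of the ambient curvature is used only in Lemma \ref{lem:bochner}. In $\mathbb CP^{n+k}$ the first term on the right-hand side of \eqref{eq:exact} becomes $+2\tr A_\xi^2$. It can then cancel the second term, and this leaves room for the non-transitive examples of \cite{CDO}.
\end{rem}

\section{The normal holonomy group}

We keep the general assumption of Section \ref{sec:orbits}. Fix $q\in M$, and let $S^1$ be the group of unit complex numbers acting on $\nu_qM$. The group $K=S^1\Phi(q)$ is connected, with Lie algebra $\mathfrak k=\hol(q)+\mathbb RJ$.

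\begin{lemma}\label{lem:trans}
The group $K$ is compact and transitive on the unit sphere of $\nu_qM$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:main}, $\nu_qM$ is an irreducible complex representation of $\mathfrak k$. As a subalgebra of $\mathfrak u_k$, the algebra $\mathfrak k$ is the sum of its center and a compact semisimple ideal. The center is $\mathbb RJ$ by Schur's lemma, so $K$ is compact.

Let $\mathfrak b$ be a Borel subalgebra of $\mathfrak k^{\mathbb C}$ and let $\eta$ be a unit highest weight vector. Then $\mathfrak k^{\mathbb C}=\mathfrak k+\mathfrak b$ and $\mathfrak b\eta\subset\mathbb C\eta$. By Proposition \ref{prop:main},
\[
\nu_qM=W_\eta=\mathfrak k^{\mathbb C}\eta=\mathfrak k\eta+\mathbb R\eta .
\]
So the compact orbit $K\cdot\eta$ is open in the unit sphere, and hence is equal to it.
\end{proof}

At this point one could finish by quoting \cite{AD}, since the only Hermitian $s$-representation that is transitive on the sphere is that of $U_k$. For completeness we give direct arguments. The first one averages the adapted normal curvature tensor, as in \cite{O1} (cf.\ \cite{S,AD}).

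\begin{lemma}\label{lem:su}
One has $\mathfrak k=\mathfrak u_k$, and hence $\hol(q)\supset[\mathfrak k,\mathfrak k]=\mathfrak{su}_k$.
\end{lemma}

\begin{proof}
Define a tensor $\mathcal R$ on $\nu_qM$ by
\[
\langle\mathcal R_{\xi_1,\xi_2}\xi_3,\xi_4\rangle=-\tr\big([A_{\xi_1},A_{\xi_2}][A_{\xi_3},A_{\xi_4}]\big)=-\tr\big([[A_{\xi_1},A_{\xi_2}],A_{\xi_3}]A_{\xi_4}\big).
\]
It is an algebraic curvature tensor, the Bianchi identity being the Jacobi identity. If $C=[A_{\xi_1},A_{\xi_2}]$ and $\{e_i\}$ is an orthonormal basis of $T_qM$, then \eqref{eq:ricci} gives
\[
\mathcal R_{\xi_1,\xi_2}=\sum_iR^\perp_{e_i,Ce_i}+2\tr(JC)\,J\in\mathfrak k .
\]
In particular, $\mathcal R$ is of Kähler type. Moreover, $\langle\mathcal R_{\xi,J\xi}\xi,J\xi\rangle=4\tr A_\xi^4$ is non-negative and not identically zero.

The average $\mathcal R'$ of $\mathcal R$ over $K$ also takes values in $\mathfrak k$. By Lemma \ref{lem:trans}, it has constant, non-zero holomorphic sectional curvature. A curvature tensor of Kähler type is determined by its holomorphic sectional curvatures \cite[Ch.~IX, \S7]{KN}. So $\mathcal R'$ is a non-zero multiple of the tensor defined on $\nu_qM$ by formula \eqref{eq:amb}. For a unit vector $\xi$, it follows that $\mathcal R'_{\xi,J\xi}$ is a non-zero multiple of $J+J\pi_\xi$, where $\pi_\xi$ is the orthogonal projection onto $\mathbb C\xi$. Thus $\mathfrak k$ contains all the operators $J\pi_\xi$, and these span $\mathfrak u_k$.
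\end{proof}

The second argument is a special case of Umehara's theorem on Einstein submanifolds \cite{U}. We follow his method, which rests on Calabi's polarization \cite{Ca}.

\begin{lemma}\label{lem:center}
The algebra $\hol(q)$ is not contained in $\mathfrak{su}_k$.
\end{lemma}

\begin{proof}
Suppose that it is. Then the complex line bundle $\det\nu M$ is flat. Since the product $\det TM\otimes\det\nu M$ is the determinant of the ambient tangent bundle, the Ricci form of $M$ is the restriction of the ambient Ricci form.

Regard $\mathbb CH^{n+k}$ as the unit ball of $\mathbb C^{n+k}$. Its metric has potential $-\log(1-|x|^2)$ and determinant $(1-|x|^2)^{-(n+k+1)}$. Let $\varphi$ be an injective holomorphic parametrization of a piece of $M$ by a ball $\Omega\subset\mathbb C^n$. Put $u=1-|\varphi|^2$ and $g_{i\bar j}=-\partial_i\partial_{\bar j}\log u$. The equality of the Ricci forms says that $\log\big(u^{n+k+1}\det(g_{i\bar j})\big)$ is pluriharmonic. So it equals $\log|h|^2$, for a holomorphic function $h$ without zeros. Therefore
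\[
u^{-k}=|h|^{-2}\,u^{n+1}\det(g_{i\bar j})=(-1)^n|h|^{-2}\det\begin{pmatrix}u&\partial_{\bar j}u\\ \partial_iu&\partial_i\partial_{\bar j}u\end{pmatrix}.
\]
The right-hand side is a finite sum $\sum_{l=1}^ra_l\bar b_l$, with $a_l,b_l$ holomorphic. Two holomorphic functions of $(z,\bar w)$ that agree for $z=w$ are equal, and so
\[
\big(1-\varphi(z)\cdot\overline{\varphi(w)}\,\big)^{-k}=\sum_{l=1}^ra_l(z)\,\overline{b_l(w)},\qquad z,w\in\Omega .
\]
Evaluate both sides at the pairs $(z_i,z_j)$, where $z_0,\dots,z_r$ are distinct points. The right-hand side gives a matrix of rank at most $r$. The left-hand side gives a positive definite matrix of size $r+1$. Indeed, $(1-x\cdot\bar y)^{-k}=\sum_Ic_Ix^I\bar y^I$ with $c_I>0$ for every multi-index $I$, and polynomials take arbitrary values at the distinct points $\varphi(z_i)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
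The points where the index of relative nullity is zero form a non-empty open set. Let $M'$ be a simply connected open subset of it. In the ball model, the complete totally geodesic complex submanifolds are the sections by complex affine subspaces. So $M'$ is full, by the identity theorem, and it satisfies the general assumption of Section \ref{sec:orbits}. By Lemmas \ref{lem:su} and \ref{lem:center}, the normal holonomy algebra of $M'$ contains $\mathfrak{su}_k$ properly, and hence its normal holonomy group is $U_k$. This group is contained in the restricted normal holonomy group of $M$, which is itself a subgroup of $U_k$. The theorem follows.
\end{proof}

\end{document}
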